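# Functional limit theorems for critical branching with overlapping generations: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sagitov proved finite-dimensional convergence of population counts in critical Galton–Watson processes with overlapping generations. He left open the problem of finding conditions on the individual scores that give Skorokhod convergence. We solve this problem with a necessary and sufficient condition on the score, and derive simple sharp criteria from it. We also find the exact condition for finite-dimensional convergence. The offspring variance may be infinite. In continuous time we obtain a functional limit theorem for critical Crump–Mode–Jagers processes with a general reproduction point process.

## 1. Setting and known results

Time is $\mathbb T=\mathbb Z$ or $\mathbb T=\mathbb R$. Individuals have i.i.d. lives $\omega=(\nu,\chi)$. Here $\nu=\sum_{j=1}^N\delta_{\tau_j}$ is the point process of ages at childbearing, on $\mathbb T\cap(0,\infty)$. The *score* $\chi:\mathbb T\to[0,\infty)$ vanishes at negative ages and may depend on $\nu$ arbitrarily. If individual $i$ is born at time $b_i$, the population count is
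$$X(t)=\sum_i\chi_i(t-b_i).$$
Put $A=E\nu$. We assume throughout:

**(A1)** $EN=1$, $a=\int t\,A(dt)<\infty$, and the support of $A$ generates a dense subgroup of $\mathbb T$.

**(A2)** For some $\alpha\in(1,2]$ and positive integers $p_n$, regularly varying with index $1/(\alpha-1)$, the sums $p_n^{-1}\sum_{i\le np_n}(N_i-1)$ converge in law to a variable with Laplace transform $e^{bq^\alpha}$. Here $b\ge0$, and $b>0$ if $\alpha<2$.

If $\operatorname{Var}N=2b<\infty$, then (A2) holds with $\alpha=2$ and $p_n=n$. More generally, it holds whenever $N$ is in the domain of attraction of an $\alpha$-stable law.

The $n$th population starts from $p_n$ individuals born at time $0$. Let $\xi$ be the continuous-state branching process with $\xi(0)=1$ and
$$Ee^{-q\xi(u)}=\exp\{-q(1+(\alpha-1)bu\,q^{\alpha-1})^{-1/(\alpha-1)}\}.\tag{1}$$
Define
$$z(u)=a^{-1}\xi(u/a),\qquad \zeta_0=z,\qquad \zeta_\gamma(u)=\int_0^u z(u-v)\,dv^\gamma\quad(\gamma>0).$$
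The process $\zeta_\gamma$ is continuous if $\alpha=2$ or $\gamma>0$.

For $\mathbb T=\mathbb Z$, put $m(t)=E\chi(t)$ and $M(t)=\sum_{j\le t}m(j)$. As in [17], we assume that $M$ is finite and regularly varying with index $\gamma\ge0$. Put $c_n=p_nM(n)$. The convergence in question is
$$\big(X(\lfloor nu\rfloor)/c_n\big)_{u>0}\longrightarrow\big(\zeta_\gamma(u)\big)_{u>0}.\tag{2}$$

The best previous results known to me are these.

* For ordinary Galton–Watson processes, convergence is due to Lamperti [12], and in the Skorokhod topology to Grimvall [8].
* Sagitov [17, Theorems 1–3] proved (2) in finite-dimensional distributions, jointly for several scores, when $\operatorname{Var}N<\infty$. Each score must satisfy
$$M(\infty)<\infty\quad\text{or}\quad E\chi(t)^2=o(M(t)^2).\tag{3}$$
Aperiodicity is implicit there. Remark 10 of his introduction poses the problem of Skorokhod convergence.
* His earlier papers [15, 16] give finite-dimensional limits for general branching processes, including stable branching limits.
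* Functional limit theorems are known when birth events occur at a Poisson rate. Lambert, Simatos and Zwart [11] treat the binary homogeneous case. Xu [18, 19] allows litters and random age-dependent rates. These papers also treat nearly critical laws, and Xu treats immigration and several types, none of which we consider. They do not cover a general $\nu$, and in particular they do not cover the model of [17].

## 2. New results

In Theorems 1–3, $\mathbb T=\mathbb Z$. Let $\chi_{s,k}$ be i.i.d. copies of $\chi$, and put $\chi_n^*=\max_{t\le n}\chi(t)$. Consider three conditions:
$$\lambda_n:=\frac1{M(n)}\sum_{t=0}^nE\Big[\chi(t)\min\Big(1,\frac{\chi(t)}{c_n}\Big)\Big]\to0,\tag{L}$$
$$np_nP(\chi^*_n>\varepsilon c_n)\to0\quad\text{for every }\varepsilon>0,\tag{T}$$
$$\frac1{c_n}\max_{t\le n}\Big|\sum_{s=0}^t\sum_{k=1}^{p_n}\chi_{s,k}(t-s)-p_nM(t)\Big|\to0\quad\text{in probability}.\tag{U}$$

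**Theorem 1.** *Convergence (2) holds in finite-dimensional distributions if and only if (L) holds. It holds jointly, with the same $\xi$, for finitely many scores satisfying (L).*

**Theorem 2.** *Let $\alpha=2$ or $\gamma>0$. Convergence (2) holds in the Skorokhod space $D(0,\infty)$ if and only if (U) holds. It holds jointly for finitely many such scores. If $\gamma>0$, it then holds in $D[0,\infty)$.*

Condition (U) is a law of large numbers for independent scores and involves no branching. So, given $p_n$, functional convergence depends only on the law of $\chi$, however $\chi$ is coupled with reproduction.

**Theorem 3.** *Condition (U) implies (L) and (T). Conversely, under (L), each of the following implies (U):*

* *(a) $np_nP(V>c_n)\to0$, where $V=\sum_{t\ge0}|\chi(t)-\chi(t-1)|$;*
* *(b) (T) holds and $\lambda_n=O(n^{-\delta})$ for some $\delta>0$;*
* *(c) (T) holds with $c_n/\log n$ in place of $c_n$;*
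* *(d) $\chi$ is nondecreasing.*

*Parts (b) and (c) are sharp, even for $p_n=n$ and $M(\infty)<\infty$. For any $\delta_n\to0$, (U) can fail although (T) holds and $\lambda_n=O(n^{-\delta_n})$. For any $g_n\to\infty$, (U) can fail although $\chi_n^*=O(g_nn/\log n)$ deterministically.*

**Comparison with [17].** Let $\operatorname{Var}N<\infty$ and $p_n=n$. Theorems 1–3 then apply for every $\gamma\ge0$.

1. Each alternative in (3) implies (L). For the first, use dominated convergence. For the second, use $\min(1,y)\le y$ for large $t$. Condition (L) is strictly weaker: take $\chi(t)=H$ for $t\geq 0$, with $EH<\infty=EH^2$.
2. Bounded scores satisfy (L) and (c). Hence Corollaries 1–3 of [17], on the numbers born and alive, hold in $D(0,\infty)$ with no further moment assumption.
3. For scores monotone on $[0,\infty)$, functional convergence is equivalent to (L) and (T) together. For a nonincreasing score with $M(\infty)<\infty$, this says exactly that $x^2P(\chi(0)>x)\to0$. In particular, (3) alone is not sufficient.
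4. If $M(\infty)<\infty$ and $\sum_tE\chi(t)^{1+\delta}<\infty$ for some $\delta\in(0,1]$, functional convergence is equivalent to (T).

In the case $\alpha<2$, $\gamma=0$, which Theorem 2 excludes, no criterion depending only on the score and $p_n$ exists (Remark 8).

Now let $\mathbb T=\mathbb R$. Let $\chi$ be càdlàg, with $M(t)=\int_0^tE\chi(v)\,dv$ regularly varying of index $\gamma$, and put $c_n=p_nM(n)$. For $l\in\mathbb N$, define lattice scores $\chi_l^+(j)$ and $\chi_l^-(j)$ as the supremum and infimum of $\chi$ on $((j-1)/l,(j+1)/l)$.

**Theorem 4.** *Let $\alpha=2$ or $\gamma>0$. Suppose that, for all large $l$, the scores $\chi_l^\pm$ satisfy (U) and*
$$l^{-1}\sum_{j\le lt}E\chi_l^\pm(j)\sim d_l^\pm M(t)\quad(t\to\infty),\qquad\text{where }\lim_{l\to\infty}d_l^\pm=1.$$
*Then $X(n\,\cdot)/c_n\Rightarrow\zeta_\gamma$ in $D(0,\infty)$. The hypotheses on $\chi_l^\pm$ hold whenever $\chi$ is bounded and nonincreasing on $[0,\infty)$.*

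For example, take any critical non-lattice Crump–Mode–Jagers process with $EN^2<\infty$, $a<\infty$ and finite mean life length $EL$. Starting from $n$ ancestors, the number alive at time $nu$, divided by $n$, converges in $D(0,\infty)$ to $(EL/a)\,\xi(u/a)$.

**Methods.** We explore the population in order of birth, as in Nerman [14], and use a random-walk time change, as in Ethier and Kurtz [6, Chapter 9]. Local birth rates are identified with the Choquet–Deny theorem, following the idea of Feller's proof of the renewal theorem [7, Chapter XI]. Positivity then lets us compare counts with sums of independent scores.

## 3. Two lemmas

**Lemma 5.** *Let $H\ge0$, and let $c_n$ be regularly varying with positive index. If $np_nP(H>c_n)$ is bounded, then for some $K$,*
$$np_nP(H>2^{-r}c_n)\le K2^{Kr}\qquad(n\ge1,\ r\ge0).$$
*If $np_nP(H>c_n)\to0$, then $np_nP(H>\varepsilon c_n)\to0$ for every $\varepsilon>0$.*

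*Proof.* By Potter's bounds [1, Theorem 1.5.6], there is $K_1$ such that $k=\lfloor n2^{-K_1(r+1)}\rfloor$ satisfies $c_k\le2^{-r}c_n$ whenever $k\ge1$. In that case
$$np_nP(H>2^{-r}c_n)\le\frac{np_n}{kp_k}\,kp_kP(H>c_k),$$
and the ratio is at most a constant times a fixed power of $n/k$. If $k=0$, then $np_n$ itself is at most $K2^{Kr}$. Both claims follow. ∎

**Lemma 6.** *Let $(f_i,V_i)$ be finitely many independent pairs, where $f_i\ge0$ is a function on $\{0,\dots,k\}$ and $f_i(0)+\sum_t|f_i(t+1)-f_i(t)|\le V_i$. Suppose that*
$$\max_t\sum_iEf_i(t)\le K,\qquad \sum_iP(V_i>2^{-r})\le K2^{Kr}\quad(r\ge0).$$
*Put $f_i^\eta=f_i1_{\{V_i\le\eta\}}$. Then*
$$D:=E\max_t\Big|\sum_i\big(f_i^\eta(t)-Ef_i^\eta(t)\big)\Big|$$
*tends to $0$ as $\eta\to0$, uniformly over all such families with a given $K$.*

*Proof.* Let $\eta\le2^{-r_0}$ and $W=\max_t\sum_if_i^\eta(t)$. Then $EW\le K+D<\infty$. By symmetrisation with independent signs $\epsilon_i$,
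$$D\le2E\max_t\Big|\sum_i\epsilon_if_i^\eta(t)\Big|.$$
Condition on the pairs $(f_i,V_i)$. For $r\ge r_0$, put $I_r=\{i:V_i\le\eta,\ 2^{-r-1}<V_i\le2^{-r}\}$.

The path $t\mapsto(f_i(t))_{i\in I_r}$ has $\ell^1$-length at most $|I_r|2^{-r}$. So it is covered by at most $|I_r|+1$ balls of $\ell^1$-radius $2^{-r}$ centred on the path. Also $\sum_{i\in I_r}f_i(t)^2\le2^{-r}W$. The standard bound for the maximum of finitely many sub-Gaussian variables gives
$$E_\epsilon\max_t\Big|\sum_{i\in I_r}\epsilon_if_i(t)\Big|\le2^{-r}+\sqrt{2^{1-r}W\log(2|I_r|+2)}.$$
Take expectations, using the Cauchy–Schwarz and Jensen inequalities, and sum over $r$. We get
$$D\le\delta\,(1+\sqrt{K+D})\le\delta\,(2+K+D),\qquad \delta=O_K\Big(\sum_{r\ge r_0}\sqrt{(r+1)2^{-r}}\Big).$$
For large $r_0$, this gives $D\le2\delta(2+K)$. ∎

## 4. The birth process

In this section $\mathbb T$ is $\mathbb Z$ or $\mathbb R$, and $\ell$ is counting or Lebesgue measure accordingly.

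Label the individuals in order of birth. The lives $\omega_1,\dots,\omega_{i-1}$ determine $b_i$. Hence $\omega_1,\omega_2,\dots$, continued by independent copies after extinction, are i.i.d.

Let $B=\sum_i\delta_{b_i}$ and $B(t)=B[0,t]$. Then $EB=p_n\Gamma$, where $\Gamma=\sum_{k\ge0}A^{*k}$ is the renewal measure. For real $v\ge0$, put $\bar N(v)=\nu(v,\infty)$ and $\bar A(v)=E\bar N(v)$. Put $\bar A(v)=0$ for $v<0$. Define
$$Y_n(x)=1+\frac1{p_n}\sum_{i\le np_nx}(N_i-1),\qquad C_n(u)=\frac{B(nu)}{np_n}.$$
Counting the unborn children of those already born gives
$$Q(t):=\sum_{i\le B(t)}\bar N_i(t-b_i)=p_nY_n(C_n(t/n)).\tag{4}$$
Also $Y_n\ge0$ on $[0,C_n(u)]$, because each of the first $k$ individuals is an ancestor or a child of one of the first $k$.

By (A2) and [10, Theorem 16.14], $Y_n\Rightarrow Y$ in the $J_1$ topology. Here $Y$ is a Lévy process with no negative jumps, started at $1$. With positive probability $Y$ has no jump of size at least $1/2$ on $[0,1]$, so $np_nP(N>p_n)$ is bounded.

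Let $\sigma$ be the first zero of $Y$. Almost surely, $Y$ is bounded away from $0$ on compact subsets of $[0,\sigma)$. If $\sigma<\infty$, then $Y$ is continuous at $\sigma$ and takes negative values immediately afterwards. The equation
$$aC(u)=\int_0^uY(C(v))\,dv,\qquad C\le\sigma,\tag{5}$$
has a unique solution, since $\int_0^{C(u)}dx/Y(x)=u/a$ until $C$ reaches $\sigma$. By Lamperti's representation [4], we may take $z(u)=Y(C(u))/a$.

### Couplings

Suppose we are given countably many tight sequences of real random variables, the $n$th terms being defined on the probability space of the $n$th population. Every subsequence has a further subsequence along which they converge in law jointly with $Y_n$. By the extended Skorokhod representation [10, Corollary 6.12], the populations can be realised on one space so that this convergence is almost sure.

We call such a realisation a *coupling*, and take limits along its subsequence. To prove convergence in law, it suffices to prove almost sure convergence in every coupling. Every coupling will include the following variables, for positive integer parameters.

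**(i)** $C_n(l)$. These are tight because $\Gamma[0,t]=O(1+t)$.

**(ii)** $(np_n)^{-1}\max_{k\le lnp_n}|\sum_{i\le k}(\theta_i^K-a_K)|$, where $\theta^K=\sum_j\min(\tau_j,K)$ and $a_K=E\theta^K$. We also allow $K=\infty$. These tend to $0$ by the law of large numbers.

**(iii)** $p_n^{-1}\sum_{i\le lnp_n}\bar N_i(n/l)$. These tend to $0$, since their means are at most $ln\bar A(n/l)\to0$.

**(iv)** $\Xi_n(\kappa,J,l,r)$, the maximum appearing in Lemma 6 for $\eta=2^{-r}$, indices $i,k\le lnp_n$, and
$$f_i(k)=\frac{\bar N_i(g(k-i))}{p_n}1_{\{k\ge i\}},\qquad V_i=\frac{2N_i}{p_n},\qquad g(j)=\max\Big(J,\Big\lfloor\frac j{\kappa p_n}\Big\rfloor-1\Big).$$

In (iv) we have $\sum_iEf_i(k)\le\kappa\rho(J)$, where
$$\rho(J)=\sum_{j\ge0}\bar A(\max(J,j-1))\to0\qquad(J\to\infty).$$
Lemmas 5 and 6 give $\sup_nE\,\Xi_n\to0$ as $r\to\infty$. So these variables are tight for all large $r$, and we include only those $r$. By Fatou's lemma, almost surely
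$$\liminf_{r\to\infty}\,\lim_n\Xi_n(\kappa,J,l,r)=0\qquad\text{for all }\kappa,J,l.\tag{6}$$

Finally, let $f$ be a bounded function of a life. Almost surely,
$$\sum_{i\in I}f(\omega_i)=|I|\,Ef+o(p_n+|I|)\tag{7}$$
uniformly over integer intervals $I\subset[1,n^2p_n]$. Indeed, Hoeffding's inequality bounds the probability of an error exceeding $\varepsilon(p_n+|I|)$ for some $I$ by $2n^4p_n^2e^{-c\varepsilon^2p_n}$, which is summable. We use (7) for countably many $f$ only.

**Proposition 7.** *In every coupling, the following hold almost surely, simultaneously for all $T,u>0$, all positive $h\in\mathbb T$, and all $t_n\in\mathbb T$ with $t_n/n\to u$.*

* **(B1)** $\sup_n\sup_{t\le Tn}B[t,t+1]/p_n<\infty$.
* **(B2)** $\liminf_nB[t_n,t_n+h)/p_n\ge hz(u-)$.
* **(B3)** *If $z$ is continuous at $u$, then $B[t_n,t_n+h)/p_n\to hz(u)$.*

*Proof.* The argument is pathwise.

**Step 1: $C_n\to C$ locally uniformly.** Put $I_n(u)=\int_0^uY_n(C_n(v))\,dv$. By (i), these functions are uniformly Lipschitz on compact sets. We have
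$$\int_0^tQ(v)\,dv=\sum_{i\le B(t)}\sum_j\min(\tau_{ij},t-b_i).$$
Together with (4) and (ii), this gives, locally uniformly,
$$I_n(u)\le aC_n(u)+o(1),\qquad a_KC_n(u)\le I_n(u+K/n)+o(1).$$
Since $a_K\uparrow a$, it follows that $aC_n-I_n\to0$ locally uniformly. So every subsequence of $C_n$ has a further subsequence converging locally uniformly to a continuous nondecreasing function $\tilde C$.

We have $\tilde C\le\sigma$, because $Y_n\ge0$ on $[0,C_n(u)]$. While $\tilde C<\sigma$, the integrands $Y_n\circ C_n$ are locally bounded away from $0$, so $\tilde C$ is strictly increasing there. Thus $Y_n(C_n(v))\to Y(\tilde C(v))$ for all but countably many $v$. Hence $\tilde C$ solves (5), and $\tilde C=C$.

**Step 2: proof of (B1).** Choose a real $h_0>0$ with $P(\bar N(h_0)\ge1)>0$. The labels of those born in $[t-h_0,t]$ form an interval $I$, and
$$Q(t)\ge\sum_{i\in I}1_{\{\bar N_i(h_0)\ge1\}}.$$
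By (4) and (7), $|I|=O(p_n)$ uniformly in $t\le Tn$. So for every $T$ there is an integer $\kappa$ such that
$$B[t-v,t]\le\kappa p_n(v+1)\qquad(v\ge0,\ t\le Tn).\tag{8}$$

**Step 3: removing one individual.** Fix $u$ and $t_n$. Take $T>u$ and put $x=C(u)$. Then $Y(x-)=az(u-)$ and $Y(x)=az(u)$.

By $J_1$ convergence [9, Proposition VI.2.1], there are labels $i_n$ such that $i_n/(np_n)\to x$, $N_{i_n}/p_n\to Y(x)-Y(x-)$, and
$$1+\frac1{p_n}\sum_{i\le k_n,\ i\ne i_n}(N_i-1)\to Y(x-)\qquad\text{whenever }\frac{k_n}{np_n}\to x.\tag{9}$$
Let $p_nF_n(s)$ be the number of children of $i_n$ born by time $t_n+s$. Fix $s\in\mathbb R$ and write $t=t_n+s$. By (4) and (9),
$$\frac1{p_n}\sum_{i\le B(t),\ i\ne i_n}\bar N_i(t-b_i)=Y(x-)+F_n(s)+o(1).\tag{10}$$
Steps 4 and 5 show that $\bar N_i$ can be replaced by $\bar A$ in (10).

**Step 4: individuals of age at least $J$.** Fix $r$, and call $i\ne i_n$ *large* if $2N_i>2^{-r}p_n$. By (9), there is $\varepsilon>0$ such that eventually no large $i$ satisfies $|i/(np_n)-x|\le\varepsilon$. By Step 1, all large $i\le B(t)$ then have age at least $n/l'$, for some fixed $l'$. By (iii), they contribute $o(1)$ to (10).

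Put $k=B(t)$. By (8), $k-i+1\le\kappa p_n(t-b_i+1)$ for $i\le k$. So an individual $i$ of age at least $J$ has age at least $g(k-i)$. For any integer $l>x$, the individuals of age at least $J$ that are not large therefore contribute at most $\kappa\rho(J)+\Xi_n(\kappa,J,l,r)$.

By (6), the total contribution of ages at least $J$ has upper limit at most $\kappa\rho(J)$. The same bound holds with $\bar A$ in place of $\bar N_i$.

**Step 5: individuals of age less than $J$.** Their labels form an interval $I$ ending at $B(t)$, with $|I|\le\kappa(J+1)p_n$. By (9), $\sum_{i\in I\setminus\{i_n\}}(N_i-1)=o(p_n)$. Subtracting (7) for $f=N1_{\{N\le K\}}$ gives
$$\sum_{i\in I\setminus\{i_n\}}N_i1_{\{N_i>K\}}=|I|\,E[N;N>K]+o(p_n).$$
So we may replace $\bar N$ by $\bar N^K=\bar N1_{\{N\le K\}}$, and $\bar A$ by $\bar A^K=E\bar N^K$. After division by $p_n$, the error vanishes as $n\to\infty$ and then $K\to\infty$.

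Partition $[0,J)$ into finitely many intervals $[v,v')$ with $\bar A^K(v)-\bar A^K(v'-)\le1/K$. The individuals with age in $[v,v')$ have consecutive labels, and for them
$$\bar N_i^K(v'-)\le\bar N_i^K(t-b_i)\le\bar N_i^K(v).$$
Apply (7) to both bounds and let $K\to\infty$. This yields
$$\sum_{i\in I\setminus\{i_n\}}\big(\bar N_i(t-b_i)-\bar A(t-b_i)\big)=o(p_n).$$

Now let $J\to\infty$, and put $\beta_n=p_n^{-1}\sum_i\delta_{b_i-t_n}$. We have proved
$$(\beta_n*\bar A)(s)=Y(x-)+F_n(s)+o(1)\qquad(s\in\mathbb R).\tag{11}$$

**Step 6: identifying the local limit.** By (8) and Helly's theorem, every subsequence has a further subsequence along which $\beta_n\to\beta$ vaguely and $F_n\to F$ off a countable set. The measure $\beta$ is carried by $\mathbb T$ and is uniformly bounded on unit intervals. The function $F$ is nondecreasing, with $0\le F\le Y(x)-Y(x-)$.

For all but countably many $s$, the discontinuities of $\bar A(s-\cdot)$ avoid the atoms of $\beta$. The tails of the convolutions are uniformly small by (8). So (11) gives
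$$\beta*\bar A=Y(x-)+F\quad\text{almost everywhere}.\tag{12}$$
The distributional derivative of $\bar A$ is $\delta_0-A$. Hence $\beta=\beta*A+dF$. Iterating,
$$\beta=dF*\Gamma+\beta_\infty,$$
where $\beta_\infty$ is the decreasing limit of $\beta*A^{*k}$ and satisfies $\beta_\infty=\beta_\infty*A$.

The Choquet–Deny theorem [5] states that a bounded continuous solution of $f=f*A$ has every point of the support of $A$ as a period. Apply it to the convolutions of $\beta_\infty$ with continuous functions of compact support. By (A1), $\beta_\infty=c\,\ell$ for a constant $c$.

Since $\Gamma*\bar A=1_{[0,\infty)}$ and $\ell*\bar A=a$, equation (12) gives $ca=Y(x-)+F(-\infty)$. Therefore
$$\beta=\big(z(u-)+a^{-1}F(-\infty)\big)\,\ell+dF*\Gamma.\tag{13}$$
Thus every limit point satisfies $\beta\ge z(u-)\ell$. If $z$ is continuous at $u$, then $F=0$ and $\beta=z(u)\ell$. This proves (B2) and (B3). ∎

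**Remark 8.** Let $\alpha<2$, $\mathbb T=\mathbb Z$ and $\chi(t)=1_{\{t=0\}}$. For $\nu=N\delta_1$, (2) holds in the $J_1$ topology [8]. Now take $\nu=N\delta_\tau$, with $\tau$ uniform on $\{1,2\}$ and independent of $N$. Let $u$ be a jump time of $z$, put $w=Y(x)-Y(x-)$, and let $t_n$ be the time when $i_n$ gives birth. By (13),
$$p_n^{-1}\big(X(t_n-1),X(t_n),X(t_n+1)\big)\to\big(z(u-),\ z(u-)+w,\ z(u-)+w/2\big).$$
This spike rules out tightness in both $J_1$ and $M_1$, although the score and $p_n$ are unchanged.

## 5. Proofs of Theorems 1 and 2

Let $\mathbb T=\mathbb Z$ and $Z_s=B\{s\}$. Take an i.i.d. array of lives $(\omega_{s,k})_{s\ge0,k\ge1}$, and give $\omega_{s,k}$ to the $k$th individual born at time $s$. The position of each individual in the array is determined by the lives already used, so this constructs the same population.

For a set $R$ of positions, define
$$\Delta_n(R,t)=\frac1{c_n}\sum_{(s,k)\in R,\ s\le t}\big(\chi_{s,k}(t-s)-m(t-s)\big),\qquad \|\Delta_n(R)\|_T=\max_{0\le t\le Tn}|\Delta_n(R,t)|.$$
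Put $\mathcal Z_n=\{(s,k):k\le Z_s\}$ and $\mathcal R_n=\{(s,k):s\le n,\ k\le p_n\}$. Condition (U) says that $\|\Delta_n(\mathcal R_n)\|_1\to0$ in probability. Also
$$X(t)/c_n=G_n(t)+\Delta_n(\mathcal Z_n,t),\qquad G_n(t)=c_n^{-1}\sum_sm(t-s)Z_s.\tag{14}$$
Finally, put $h_n(t)=E(1-e^{-\chi(t)/c_n})$ and $e_n(t)=m(t)/c_n-h_n(t)\ge0$. Since $e^{-y}-1+y\ge\min(y,y^2)/3$ for $y\geq0$,
$$p_n\sum_{t\le n}e_n(t)\ge\lambda_n/3.\tag{15}$$

**Lemma 9.** *Condition (U) implies (L). Moreover, fix $T$ and let $R_n\subset R_n'\subset\{(s,k):k\le Tp_n\}$ be deterministic sets.*

1. *Under (L), $\max_{t\le Tn}E|\Delta_n(R_n,t)|\to0$.*
2. *Under (L), $\|\Delta_n(R_n)\|_T\le\|\Delta_n(R_n')\|_T+o_P(1)$.*
3. *Under (U), $\|\Delta_n(R_n)\|_T\to0$ in probability.*

*Proof.* Taking Laplace transforms at $t=n$ in (U) gives $\prod_{t\le n}(1-h_n(t))^{p_n}\to e^{-1}$. Since $h_n(t)\le1/p_n$ for $t\le n$,
$$p_n\sum_{t\le n}h_n(t)\to1=p_n\sum_{t\le n}m(t)/c_n.$$
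Now (15) gives (L).

Choose an integer $K\ge T$ with $p_{Kn}\ge Tp_n$ for large $n$, and note that $c_{Kn}=O(c_n)$. Split each score value according to whether it exceeds $c_{Kn}$. Using the variance for the small values and the mean for the large ones, we get
$$E|\Delta_{Kn}(R_n,t)|\le\sqrt{\lambda_{Kn}}+2\lambda_{Kn}\qquad(t\le Kn).$$
This proves part 1.

For part 2, let $t^*$ be the first maximiser of $|\Delta_n(R_n,t)|$ over $t\le Tn$. It is independent of the lives in $R_n'\setminus R_n$. By part 1, $\Delta_n(R_n'\setminus R_n,t^*)\to0$ in probability, which proves part 2.

For part 3, apply part 2 at index $Kn$, with time horizon $Kn$ and larger set $\{(s,k):k\le p_{Kn}\}$. ∎

A *box* is a sequence of sets $R_n=\{(s,k):v\le s/n<v',\ k\le yp_n\}$ with fixed nonnegative rationals $v,v',y$. There are countably many boxes.

**Lemma 10.** *Fix an outcome for which (B1) and (B3) hold. Let $t_n\geq0$ and $t_n/n\to u$. Suppose that either $\gamma>0$, or $u>0$ and $z$ is continuous at $u$. Then $G_n(t_n)\to\zeta_\gamma(u)$.*

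*If, in addition, $S_n$ are sets such that $\Delta_n(R_n\setminus S_n,t_n)\to0$ for every box, then $\Delta_n(\mathcal Z_n\setminus S_n,t_n)\to0$.*

*Proof.* Put $\mu_n=M(n)^{-1}\sum_{s=0}^{t_n}m(t_n-s)\delta_{s/n}$. By regular variation, $\mu_n\to\mu$ weakly. Here $\mu=\delta_u$ if $\gamma=0$, and $\mu(dv)=\gamma(u-v)^{\gamma-1}dv$ on $(0,u)$ if $\gamma>0$. In both cases $\int z\,d\mu=\zeta_\gamma(u)$, and $\mu$-almost every $v$ is a positive continuity point of $z$.

Fix integers $T>u+1$ and $l\ge1$. Define step functions $z_l^\pm$ on $[0,T)$, constant and rational on each cell $[j/l,(j+1)/l)$, as follows.

* $z_l^+$ strictly exceeds, by at most $1/l$, the upper limit in $n$ of the maximum of $Z_s/p_n$ over $s/n$ in the cell.
* $z_l^-\ge0$ is strictly below, by at most $1/l$, the lower limit of the corresponding minimum. If that limit is $0$, put $z_l^-=0$.

These functions are uniformly bounded by (B1). By (B3), $z_l^\pm(v_l)\to z(v)$ whenever $v_l\to v$ and $v$ is a positive continuity point of $z$. Apply the portmanteau theorem to their upper and lower semicontinuous envelopes, and then bounded convergence. This gives
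$$\lim_{l\to\infty}\limsup_n\Big|\int z_l^\pm\,d\mu_n-\zeta_\gamma(u)\Big|=0.\tag{16}$$
For large $n$, we have $z_l^-(s/n)\le Z_s/p_n\le z_l^+(s/n)$ for all $s<Tn$. So (16) proves the first claim.

The sets $\mathcal Z^\pm=\{(s,k):s<Tn,\ k\le p_nz_l^\pm(s/n)\}$ are finite disjoint unions of boxes. Since scores are nonnegative,
$$\Delta_n(\mathcal Z^-\setminus S_n,t_n)-r_n\le\Delta_n(\mathcal Z_n\setminus S_n,t_n)\le\Delta_n(\mathcal Z^+\setminus S_n,t_n)+r_n,$$
where
$$r_n=c_n^{-1}\sum_{(s,k)\in\mathcal Z^+\setminus\mathcal Z^-}m(t_n-s)=\int(z_l^+-z_l^-)\,d\mu_n+o(1).$$
Let $n\to\infty$ and then $l\to\infty$, using (16). ∎

### Sufficiency

Assume (L) and fix finitely many times $u_j>0$. Almost surely, $z$ is continuous at each of them. Add the variables $\Delta_n(R_n,\lfloor nu_j\rfloor)$ to the coupling, for all boxes. They tend to $0$ by Lemma 9. Lemma 10 with $S_n=\emptyset$, together with (14), gives $X(\lfloor nu_j\rfloor)/c_n\to\zeta_\gamma(u_j)$ almost surely.

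Now assume (U), and let $\alpha=2$ or $\gamma>0$. Add the variables $\|\Delta_n(R_n)\|_T$ to the coupling, for all boxes and integers $T$. By Lemmas 9 and 10, almost surely
$$X(t_n)/c_n\to\zeta_\gamma(u)\qquad\text{for every }u>0\text{ and every sequence with }t_n/n\to u.$$
Since $\zeta_\gamma$ is continuous, this is locally uniform convergence on $(0,\infty)$. If $\gamma>0$, the argument includes $u=0$.

In both cases several scores can be included in the same coupling, which gives joint convergence.

### Necessity of (L)

We need only assume that $X(2n)/c_n\Rightarrow\zeta_\gamma(2)$. Fix $\eta>0$. With $E_1$ denoting expectation for a single ancestor, put
$$f(t)=E_1e^{-X(t)/c_n},\qquad g(t)=E_1\exp\Big\{-(1+\eta)\sum_sh_n(t-s)Z_s\Big\},\qquad \Pi(t)=E\prod_jg(t-\tau_j).$$
Both $f$ and $g$ equal $1$ at negative times. The branching property gives
$$f(t)\ge E\prod_jf(t-\tau_j)-h_n(t),\qquad g(t)=e^{-(1+\eta)h_n(t)}\Pi(t).$$
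Since $E_1Z_s=\Gamma\{s\}\le1$, we have, uniformly in $t\le2n$,
$$h_n(t)=O(1/p_n),\qquad 1-\Pi(t)\le1-g(t)\le(1+\eta)M(2n)/c_n=O(1/p_n).$$
So for large $n$, $g(t)\le\Pi(t)-h_n(t)$ for all $t\le2n$. Since every $\tau_j\ge1$, induction on $t$ yields $f(2n)\ge g(2n)$.

Raise this inequality to the power $p_n$. Put $G=G_n(2n)$ and $D_n=\sum_se_n(2n-s)Z_s\in[0,G]$. Using $e^{-(1+\eta)y}\ge e^{-y}-\eta$ for $y\geq 0$, we get
$$Ee^{-X(2n)/c_n}\ge Ee^{-(1+\eta)(G-D_n)}\ge Ee^{-G}+E[D_ne^{-G}]-\eta.$$
By Lemma 10, $G$ also converges in law to $\zeta_\gamma(2)$. As $\eta$ is arbitrary, $E[D_ne^{-G}]\to0$, and so $D_n\to0$ in probability. On the other hand, (15) gives
$$D_n\ge\frac{\lambda_n}3\min_{n\le s\le2n}\frac{Z_s}{p_n}.$$
In a coupling, (B2) shows that the minimum has lower limit at least $\inf_{[0,2]}z$, which is positive with positive probability. Hence $\lambda_n\to0$. This completes the proof of Theorem 1. ∎

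### Necessity of (U)

Let $\alpha=2$ or $\gamma>0$, and assume (2) in $D(0,\infty)$. By Theorem 1, (L) holds.

Both $X(\lfloor n\cdot\rfloor)/c_n$ and $G_n(\lfloor n\cdot\rfloor)$ converge in law to continuous processes, the latter by Lemma 10. So their difference is tight, with continuous limit points. By the sufficiency proof under (L), the difference tends to $0$ in probability at each fixed time. Therefore, for every $\eta>0$,
$$\max_{\eta n\le t\le2n}|\Delta_n(\mathcal Z_n,t)|\to0\quad\text{in probability}.\tag{17}$$

Fix rationals $0<\theta<1/(2a)$ and $0<\eta<1/2$, and consider the box
$$S_n=\{(s,k):\eta\le s/n<2\eta,\ k\le\theta p_n\}.$$
Let $t_n$ be the first maximiser of $|\Delta_n(S_n,t)|$ over $\eta n\le t\le2n$. It is independent of all lives outside $S_n$. By Lemma 9, $\Delta_n(R_n\setminus S_n,t_n)\to0$ in probability for every box $R_n$.

Add these variables, $t_n/n$, and the maximum in (17) to the coupling. By Lemma 10 and (17), almost surely
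$$\Delta_n(\mathcal Z_n\setminus S_n,t_n)\to0,\qquad \Delta_n(\mathcal Z_n,t_n)\to0.$$
On the event $\{\inf_{[0,2\eta]}z>\theta\}$, (B2) gives $S_n\subset\mathcal Z_n$ for large $n$. On that event, subtraction gives $\|\Delta_n(S_n)\|_2\to0$. Consequently, for every $\varepsilon>0$,
$$\limsup_nP(\|\Delta_n(S_n)\|_2>\varepsilon)\le\pi(\eta):=P\Big(\inf_{[0,2\eta]}z\le\theta\Big).\tag{18}$$

The process $e^{-q\xi}$ is a submartingale. Doob's inequality and (1), with $q=\eta^{-1/2}$, give as $\eta\to0$
$$\pi(\eta)\le e^{q/2}Ee^{-q\xi(2\eta/a)}=\exp\{-(\tfrac12+o(1))\eta^{-1/2}\}=o(\eta).$$

For large $n$, partition $\mathcal R_n$ into at most $K/\eta$ pieces, with $K$ depending only on $\theta$, such that each piece can be translated into $S_n$ with a time shift of at most $n$. The law of the array is translation invariant. So part 2 of Lemma 9 and (18) give, for every $\varepsilon>0$,
$$\limsup_nP(\|\Delta_n(\mathcal R_n)\|_1>\varepsilon)\le K\pi(\eta)/\eta.$$
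Letting $\eta\to0$ proves (U), and completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

**Necessary conditions.** Assume (U). Lemma 9 gives (L), and also $\|\Delta_n(\mathcal R_n)\|_2\to0$ in probability. Take an independent copy $\chi'_{s,k}$ of the array, and consider the independent symmetric vectors
$$W_{s,k}=\big((\chi_{s,k}-\chi'_{s,k})(t-s)\big)_{0\le t\le2n},\qquad(s,k)\in\mathcal R_n.$$
Lévy's inequality [13, Proposition 2.3] gives
$$P\big(\max\|W_{s,k}\|_\infty>\varepsilon c_n\big)\le2P\Big(\Big\|\sum W_{s,k}\Big\|_\infty>\varepsilon c_n\Big)\to0.$$
By independence, $np_nP(\max_{t\le n}|\chi(t)-\chi'(t)|>\varepsilon c_n)\to0$. By Markov's inequality, $P(\max_{t\le n}\chi'(t)\le\varepsilon c_n)\to1$. Hence $np_nP(\chi_n^*>2\varepsilon c_n)\to0$, which is (T).

**Sufficient conditions.** Assume (L). Let $\mathcal E_n$ be an event concerning one score, with $np_nP(\mathcal E_n)\to0$. Replace each score by zero on its copy of $\mathcal E_n$. With probability tending to $1$, the sums in (U) are unchanged. Their means, divided by $c_n$, change by at most
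$$\lambda_n+(n+1)p_nP(\mathcal E_n)\to0.$$
So it suffices to control the centred sums after such a truncation.

*(a)* By Lemma 5, we may take $\mathcal E_n=\{V>\eta c_n\}$ for any $\eta>0$. By the same lemma, Lemma 6 applies to $f_{s,k}(t)=\chi_{s,k}(t-s)/c_n$, for $(s,k)\in\mathcal R_n$ and $t\le n$, with $K$ independent of $n$. Let $n\to\infty$ and then $\eta\to0$.

For (b) and (c) we use Bennett's inequality [3, Theorem 2.9] in the following form. If $S$ is a sum of independent variables in $[0,w]$ and $\operatorname{Var}S\le v$, then
$$P(|S-ES|>y)\le2\exp\Big\{-\frac y{2w}\log\Big(1+\frac{yw}v\Big)\Big\}.$$

*(b)* Take $\mathcal E_n=\{\chi_n^*>\varepsilon c_n\}$ with $\varepsilon\le1$. For the normalised sum at any time $t\le n$, we may take $w=\varepsilon$ and $v=\lambda_n$. The bound is $O(n^{-\delta y/(2\varepsilon)})$.

*(c)* Take $\mathcal E_n=\{\chi_n^*>\varepsilon c_n/\log n\}$. The normalised sum has mean at most $1$, so we may take $w=v=\varepsilon/\log n$. The bound is $2n^{-y\log(1+y)/(2\varepsilon)}$.

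In both cases, given $y$, a small $\varepsilon$ makes the bound $O(n^{-2})$. A union bound over $t\le n$ proves (U).

*(d)* Here $\gamma\ge1$, and the double sum in (U) and its mean are nondecreasing in $t$. At $t=\lfloor nu\rfloor$, both, divided by $c_n$, converge in probability to $u^\gamma$, by Lemma 9. The limit is continuous on $[0,1]$, so monotonicity makes the convergence uniform.

**Sharpness.** Let $p_n=n$. Take increasing integers $n_j$ with $\log n_j\ge j^3+2$, integers $K_j\to\infty$, and numbers $0<\eta_j\le2^{-j}$, such that
$$K_j\log(1/\eta_j)=o(\log n_j).\tag{19}$$
Independently for each $j$, let $\chi(n_j)=n_j/K_j$ with probability $\eta_jK_j/n_j$. All other values of $\chi$ are $0$. Then $0<M(\infty)\le1$, and $\chi_n^*=o(n)$ deterministically. So (L) and (T) hold.

Let $n=2n_j$. For $n_j\le t\le n$, the double sum in (U) is at least $(n_j/K_j)H_t$, where the $H_t$ are independent and binomial with parameters $2n_j$ and $\eta_jK_j/n_j$. For large $j$, split the trials into $4K_j$ groups, each of size at least $n_j/(4K_j)$. Each group contains a success with probability at least $\eta_j/8$. By (19),
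$$P(H_t\ge4K_j)\ge(\eta_j/8)^{4K_j}=n_j^{-o(1)}.$$
So with probability tending to $1$, one of the sums is at least $4n_j\ge2c_n$. Their means are at most $c_n$, so (U) fails. It remains to choose the parameters.

Given $\delta_n\to0$, take $K_j=j$ and $\eta_j=2^{-j}n_j^{-1/j^2}$. Choose $n_j$ so large that $n^{\delta_n}\le\max(n,n_j)^{1/j^2}$ for all $n$. Then (19) holds, and
$$\lambda_n=O\Big(\sum_j\eta_j\min(1,n_j/n)\Big)=O\Big(\sum_j2^{-j}\max(n,n_j)^{-1/j^2}\Big)=O(n^{-\delta_n}).$$

Given $g_n\to\infty$, take $\eta_j=2^{-j}$ and $K_j=\lceil j^{-2}\log n_j\rceil$. Choose $n_j$ so large that $g_n\ge j^2$ for all $n\ge n_j$. Then (19) holds, and $\chi_n^*\le g_nn/\log n$ for large $n$. ∎

## 7. Proof of Theorem 4

Fix a large $l$. Give the life $\omega_{s,k}$ to the $k$th individual born in $[s/l,(s+1)/l)$, and put $Z_s=B[s/l,(s+1)/l)$. Let $X_l^\pm$ be the lattice counts formed from these $Z_s$ and the scores $\chi_l^\pm$. Then
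$$X_l^-(\lfloor lt\rfloor)\le X(t)\le X_l^+(\lfloor lt\rfloor).\tag{20}$$

By Proposition 7 for $\mathbb T=\mathbb R$, the numbers $Z_s$ satisfy the lattice versions of (B1) and (B3), with $(n,p_n,z)$ replaced by $(ln,\,p_{ln},\,l^{-\alpha/(\alpha-1)}z)$. The sufficiency proof of Theorem 2 uses no other property of the $Z_s$. The corresponding normalising constants satisfy
$$p_{ln}\sum_{j\le ln}E\chi_l^\pm(j)\sim l^{\alpha/(\alpha-1)}d_l^\pm c_n.$$
Hence, locally uniformly on $(0,\infty)$,
$$c_n^{-1}\big(X_l^-(\lfloor ln\,\cdot\rfloor),\,X_l^+(\lfloor ln\,\cdot\rfloor)\big)\Rightarrow(d_l^-\zeta_\gamma,\,d_l^+\zeta_\gamma).$$
Since $d_l^\pm\to1$, (20) and the approximation theorem [2, Theorem 3.2] give the stated convergence.

Finally, suppose $\chi$ is bounded and nonincreasing on $[0,\infty)$. By monotonicity,
$$l^{-1}\sum_{j\le lt}E\chi_l^\pm(j)=M(t)+O(1/l)$$
uniformly in $t$. So the constants $d_l^\pm$ exist and tend to $1$, whether $M(\infty)$ is finite or infinite. The scores $\chi_l^\pm$ are bounded, so they satisfy (U) by Theorem 3(c). ∎
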